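# A direct diagonal proof that sober spaces are Spreen spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer proved in synthetic computability that every countably based sober space is a Spreen space, and deduced the Kreisel–Lacombe–Shoenfield–Tseitin (KLST) continuity theorem. We prove a slightly stronger statement from the same axioms, using two short lemmas. The proof needs no embedding into a universal space, no multivalued maps and no recursion theorem. As a supplement, we show that under Countable Choice and Markov's principle, Bauer's theorem is equivalent to Ishihara's principle BD-N together with the negation of LPO.

## 1. Introduction

Kreisel, Lacombe and Shoenfield [7] and Tseitin [14] proved that effective maps are effectively continuous, on Baire space and on effective complete separable metric spaces respectively. Moschovakis [9] generalized the result, and Spreen [13] extended it to effective topological spaces. Hoyrup and Rojas [4] analysed such theorems using the recursion theorem and Kolmogorov complexity. All these arguments work with program indices of points.

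Bauer [1] derived a version of Spreen's theorem from the axioms of synthetic computability, where points do not come with indices. His main theorem is the following. Definitions are in Section 2.

> **Theorem** (Bauer [1, Theorem 5.1]). Every countably based sober space is a Spreen space.

His is the simplest proof of this theorem that we know. Rauzy [11] singles it out as a very concise proof of Spreen's result. It nevertheless rests on eight preparatory results. We prove the following theorem directly from the axioms.

**Theorem 1.** *Let $X$ be a sober space, and let $U_0\supseteq U_1\supseteq\cdots$ be a neighbourhood base at $x\in X$. Let $S\subseteq X$ be semidecidable with $x\in S$, and let $T\subseteq X$ be overt. Then there is $n\in\mathbb N$ such that*
$$T\text{ meets }U_n\ \Longrightarrow\ T\text{ meets }S.$$
*In particular, every countably based sober space is a Spreen space.*

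**What is new.** The main contribution is the proof in Section 3, which we compare with Bauer's in Section 5. The statement is also slightly stronger than his. It needs a countable base only at $x$, and it does not assume that $S$ and $T$ are disjoint. Consequently the overtness of separable spaces, which needs a second argument in [1], follows at once. Section 4 derives this and the KLST theorems. Section 6 determines the logical strength of Bauer's theorem and is not needed for the rest.

## 2. Setting

We work in higher-order intuitionistic logic with Countable Choice (CC). The definitions and axioms are those of [1].

A truth value is *semidecidable* if it is equivalent to $\exists n.\,\alpha(n)=1$ for some $\alpha\in2^{\mathbb N}$. These truth values form the set $\Sigma$. A truth value $p$ is *stable* if $\neg\neg p\Rightarrow p$. A subset is semidecidable, or stable, if membership in it is. Preimages of semidecidable subsets under arbitrary maps are semidecidable.

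Two sets *meet* if their intersection is inhabited. A subset $T\subseteq X$ is *overt* if "$T$ meets $S$" is semidecidable for every semidecidable $S\subseteq X$. A set $I$ is *countable* if there is a surjection $\mathbb N\to1+I$.

A *space* is a set $X$ with a collection $\mathcal T$ of semidecidable subsets, called *open*, that is closed under finite intersections and countable unions.

- It is *countably based* if there are open sets $B_0,B_1,\dots$ such that every open set is a countable union of some of them.
- It is *sober* if every map $\mathcal T\to\Sigma$ preserving finite meets and countable joins has the form $V\mapsto(x\in V)$ for a unique $x\in X$.
- It is a *Spreen space* if, whenever $S$ is semidecidable, $T$ is overt, $S\cap T=\emptyset$ and $x\in S$, some open set containing $x$ is disjoint from $T$.

A *neighbourhood base* at $x$ is a family of open sets containing $x$ such that every open set containing $x$ includes one of them.

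The axioms of synthetic computability are as follows.

- **MP** (Markov's principle). Semidecidable truth values are stable.
- **EA** (Enumerability Axiom). There is an enumeration $W_0,W_1,\dots$ of all semidecidable subsets of $\mathbb N$.
- **SSA** (Stable Subspace Axiom). If $D\subseteq\mathbb N$ is stable, every semidecidable subset of $D$ is the intersection of $D$ with a semidecidable subset of $\mathbb N$.

We use one piece of notation. A *time* is a decidable subset of $\mathbb N$ with at most one element. Read $\{n\}$ as "at step $n$" and $\emptyset$ as "never". For $A\subseteq\mathbb N$ put
$$A^+=\{t\mid t\text{ is a time and }t\subseteq A\}.$$
Thus $\mathbb N^+$ is a copy of the one-point compactification $\mathbb N_\infty$.

We also use three standard consequences of CC.

**(F1)** $\Sigma$ is closed under finite conjunctions and countable disjunctions. Moreover, if $p\in\Sigma$ and $p$ implies $q\in\Sigma$, then $(p\wedge q)\in\Sigma$.

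For the first claim, choose witnessing sequences and combine them by a pairing function. The second is Rosolini's dominance law [12]. If $\alpha$ witnesses $p$, then $p\wedge q$ is the disjunction of the truth values $(\alpha(n)=1)\wedge q$, each of which is semidecidable by cases on $\alpha(n)$.

**(F2)** If $A\subseteq\mathbb N$ is semidecidable, there are times $(t_e)_{e\in\mathbb N}$ such that $e\in A$ if and only if $t_e$ is inhabited.

Choose a witnessing sequence for each statement $e\in A$, and keep the position of its first $1$.

**(F3)** A semidecidable $A\subseteq\mathbb N$ is countable, and every $A$-indexed family of inhabited sets has a choice function.

By (F2), $A$ is in bijection with the decidable set $\{(e,s)\mid s\in t_e\}\subseteq\mathbb N^2$. Apply CC on $\mathbb N^2$, using a dummy value outside this set.

## 3. The proof

The first lemma is topological and uses neither EA nor SSA. Say that a family $(y_n)_{n\in A}$, where $A\subseteq\mathbb N$, *converges* to $x$ if for every open $V\ni x$ there is $m$ such that $y_n\in V$ for all $n\in A$ with $n\ge m$. We do not assume that $A$ is infinite, or even inhabited.

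**Lemma 2.** *If $(y_n)_{n\in A}$ converges to $x$ in a sober space $X$, there is a map $z:A^+\to X$ with $z(\emptyset)=x$ and $z(\{n\})=y_n$ for all $n\in A$.*

*Proof.* For $t\in A^+$ and open $V$, put
$$p_t(V)\ =\ (x\in V\ \vee\ t\text{ is inhabited})\ \wedge\ (\forall n\in t.\ y_n\in V).$$
To see that $p_t(V)\in\Sigma$, it suffices by (F1) to show that the second conjunct is semidecidable whenever the first holds. If $t=\{n\}$, it says $y_n\in V$. If $x\in V$, convergence reduces it to a finite conjunction $\bigwedge_{n<m}(n\in t\Rightarrow y_n\in V)$, which is semidecidable because $t$ is decidable.

We have $p_\emptyset(V)=(x\in V)$ and $p_{\{n\}}(V)=(y_n\in V)$. So $p_t$ preserves any given finite meet or countable join if $t$ is empty or inhabited, and the double negation of this alternative always holds. Preservation is an equivalence between two semidecidable truth values, so it is stable by MP. Hence it holds for every $t$.

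By sobriety there is a unique point $z(t)$ with $p_t(V)=(z(t)\in V)$ for all open $V$. Uniqueness gives the two required values. ∎

The second lemma involves no topology.

**Lemma 3.** *Let $A\subseteq\mathbb N$ be semidecidable, and let $P$ be a semidecidable subset of $A^+$ with $\emptyset\in P$. Then there is $n\in\mathbb N$ such that $n\in A$ implies $\{n\}\in P$.*

*Proof.* By (F2), take times $t_e$ such that $t_e$ is inhabited if and only if $e\in W_e$. The set $D=\{e\mid t_e\subseteq A\}$ is stable, because $A$ is stable by MP. By SSA and EA there is $c$ such that
$$e\in W_c\iff t_e\in P\qquad\text{for all }e\in D.\tag{$*$}$$
Suppose $c\notin W_c$. Then $t_c=\emptyset$, so $c\in D$ and $t_c\in P$, contradicting $(*)$. By MP we get $c\in W_c$, so $t_c=\{n\}$ for some $n$. If $n\in A$, then $c\in D$, and $(*)$ gives $\{n\}\in P$. ∎

*Proof of Theorem 1.* Since $T$ is overt, the set $A=\{n\mid T\text{ meets }U_n\}$ is semidecidable. By (F3), choose $y_n\in T\cap U_n$ for $n\in A$. This family converges to $x$, so Lemma 2 gives $z:A^+\to X$. Lemma 3, applied to $P=z^{-1}(S)$, gives $n$ such that $n\in A$ implies $y_n\in S$. Since $y_n\in T$, this is the required implication.

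Now let $X$ have a countable base $(B_i)$. The set $\{i\mid x\in B_i\}$ is inhabited and semidecidable, so it has an enumeration $a_0,a_1,\dots$. The sets $U_n=B_{a_0}\cap\dots\cap B_{a_n}$ form a decreasing neighbourhood base at $x$. If $S\cap T=\emptyset$, the implication says that $U_n\cap T=\emptyset$. So $X$ is a Spreen space. ∎

## 4. The continuity theorems

A sequence is *dense* if its range meets every inhabited open set.

**Corollary 4** (cf. [1, 4.14 and 4.15]). *A countably based sober space $X$ with a dense sequence $(q_i)$ is overt.*

*Proof.* The set $T=\{q_i\mid i\in\mathbb N\}$ is overt by (F1), and it meets every neighbourhood of every point. By Theorem 1 it meets every inhabited semidecidable set $S$. So "$S$ is inhabited" is equivalent to the semidecidable statement $\exists i.\,q_i\in S$. ∎

A space $Y$ is *regular* if, for every open $V$ and $y\in V$, there are disjoint open sets $G,H$ with $y\in G\subseteq V$ and $H\cup V=Y$. The next step is Bauer's, and we repeat it for completeness.

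**Corollary 5** (synthetic KLST, [1, 3.17]). *Every map $f$ from an overt Spreen space to a regular space is pointwise continuous. This applies in particular when the domain is a countably based sober space that is overt or has a dense sequence.*

*Proof.* Let $V\ni f(x)$ be open, and take $G,H$ as above for $y=f(x)$. The set $f^{-1}(H)$ is a semidecidable subset of an overt set, hence overt. It is disjoint from the semidecidable set $f^{-1}(G)$, which contains $x$. So some open $U\ni x$ is disjoint from $f^{-1}(H)$, and therefore $f(U)\subseteq V$. The last sentence follows from Theorem 1 and Corollary 4. ∎

For metric spaces there is no need to verify sobriety.

**Corollary 6** (classic KLST, [1, 5.2]). *Every map $f$ from a complete separable metric space $X$ to a metric space is pointwise continuous.*

*Proof.* Strict inequality of reals is semidecidable, so open balls are semidecidable. Given $x$, let $U_n$ be the open ball of radius $2^{-n}$ about $x$.

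The proof of Theorem 1 used sobriety only to obtain $z$, and here completeness provides it. For $t\in A^+$, let $u_s=y_n$ if $t=\{n\}$ for some $n\le s$, and let $u_s=x$ otherwise. Then $d(u_s,u_r)\le2^{-s}$ for $r\ge s$, and we put $z(t)=\lim_s u_s$. So the implication in Theorem 1 holds for $X$, and $X$ is overt by the proof of Corollary 4.

Given $\varepsilon>0$, apply that implication to the disjoint sets
$$S=\{v\mid d(f(v),f(x))<\varepsilon\},\qquad T=\{v\mid d(f(v),f(x))>\varepsilon\}.$$
Both are semidecidable, so $T$ is overt. We obtain a ball $U_n$ disjoint from $T$, and on it $d(f(v),f(x))\le\varepsilon$. ∎

## 5. Comparison and credit

Bauer also selects points of $T\cap U_n$ where they exist. He then defines a map on all of $\mathbb N_\infty$. Since $T\cap U_n$ may be empty, the values of this map need not be points, so he places them in $\Sigma^{\mathbb N}$. He must then extend $S$ from $X$ to $\Sigma^{\mathbb N}$, and in general only a multivalued extension exists. This leads to the following steps.

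| Step in [1] | Results used | In this paper |
|---|---|---|
| Select partial points of $T\cap U_n$ | 4.7 | Ordinary choice over $A$, by (F3) |
| Describe homomorphisms equationally, present $X\to\Sigma^{\mathbb N}$ as an equalizer, and deduce that its image is stable | 3.13, 3.14, 4.13 | No embedding; Lemma 2 applies sobriety to one formula |
| Extend $S$ to a multivalued predicate on $\Sigma^{\mathbb N}$ | 4.3 | $S$ is not extended |
| Prove a multivalued recursion theorem and a multivalued continuity principle | 4.6, 4.9, 4.10 | Put $e=c$ in $(*)$ |
| Repeat the construction to obtain overtness | 4.14 | A special case of Theorem 1 |

The simplification comes from **shrinking the domain to $A^+$ instead of enlarging the codomain to $\Sigma^{\mathbb N}$**. Every value of $z$ is then a point of $X$, so $S$ can be pulled back. SSA is applied once, to a set of numbers whose stability is evident.

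The underlying idea is classical: follow $x$ until a computation halts, then switch to a nearby point. It goes back to Markov (see [11]) and to [7, 9, 14], and it also drives [13] and [1]. The diagonal step in Lemma 3 is Post's proof that the halting set is creative [10]. For $A=\mathbb N$, Lemma 3 is the principle WSO of [2, 3]. The extension of an ordinary convergent sequence to $\mathbb N_\infty$ is standard for complete metric spaces [8]. Rauzy [11] proves a related statement about sequences in computably sober spaces, but does not obtain effective continuity. Allowing a semidecidable index set $A$ in both lemmas is what produces the neighbourhood.

## 6. Supplement: the exact strength of the theorem

In this section we assume only CC and MP.

The limited principle of omniscience, LPO, is equivalent to the statement that every time is empty or inhabited. A subset of $\mathbb N$ is *pseudobounded* if every sequence $(a_n)$ in it satisfies $a_n<n$ for all sufficiently large $n$. Ishihara's principle BD-N says that every inhabited countable pseudobounded subset of $\mathbb N$ is bounded. He showed that it is equivalent to the pointwise continuity of all sequentially continuous maps from separable metric spaces to metric spaces [5, 6]. Lemma 2 gives a counterpart for Spreen spaces.

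**Theorem 7.** *Assuming CC and MP, the following are equivalent.*

1. *Every countably based sober space is a Spreen space.*
2. *If $A\subseteq\mathbb N$ is semidecidable and every $t\in A^+$ is empty or inhabited, then $A$ is bounded.*
3. *BD-N holds and LPO fails.*

*Proof.* **(2)⇒(1).** Given $x,S,T$ with $S\cap T=\emptyset$, construct $U_n$, $A$, $y_n$ and $z$ as in the proof of Theorem 1. For $t\in A^+$, the semidecidable statement "$z(t)\in S$ or $t$ is inhabited" cannot fail, since $z(\emptyset)\in S$. So it holds by MP. If $z(t)\in S$ then $t$ is empty, since no $y_n$ lies in $S$. By (2), $A$ is bounded, so $U_n\cap T=\emptyset$ for some $n$.

**(1)⇒(2).** Put $C_n=\{t\in A^+\mid n\in t\}$. Give $A^+$ the topology whose countable base consists of the finite intersections of the sets $C_n$ and their complements.

This space is sober. A map $p$ preserving finite meets and countable joins sends $C_n$ and its complement to complementary truth values, so $t=\{n\mid p(C_n)\}$ is decidable. It has at most one element because the $C_n$ are pairwise disjoint. If $n\in t$, then $C_n$ is not empty, so $n\in A$ by MP. Thus $t\in A^+$, and it is the unique point that agrees with $p$ on the generators, hence on all open sets.

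Under the hypothesis of (2), $S=\{\emptyset\}$ is a decidable subset of $A^+$. It is disjoint from $T=\{\{n\}\mid n\in A\}$, which is countable and hence overt. By (1), some open neighbourhood of $\emptyset$ is disjoint from $T$. This neighbourhood includes $A^+\setminus\bigcup_{n<m}C_n$ for some $m$, so all elements of $A$ are less than $m$.

**(2)⇒(3).** Taking $A=\mathbb N$ refutes LPO. Now let $A$ be countable, hence semidecidable, and pseudobounded, with $a\in A$. Given $t\in A^+$, put $a_n=n$ if $n\in t$ and $a_n=a$ otherwise. Pseudoboundedness gives a bound on $t$, so a finite search shows that $t$ is empty or inhabited. By (2), $A$ is bounded.

**(3)⇒(2).** Let $A$ satisfy the hypothesis of (2). By BD-N it suffices to show that $A\cup\{0\}$ is pseudobounded. Take a sequence $(a_n)$ in this set, and let $r_m$ be the statement $\exists n>m.\ a_n\ge n$.

Let $t$ consist of the value $a_n$ at the least such $n$, if there is one. Whether $j\in t$ is decided by checking the indices $n\le j$. Also $t\subseteq A$, since $a_n\ge n>0$. So $t\in A^+$, and therefore $r_m$ is decidable.

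Suppose every $r_m$ holds. Then $A$ contains a strictly increasing sequence $(b_k)$. For any time $u$, the set $\{b_k\mid k\in u\}$ lies in $A^+$, so $u$ is empty or inhabited. This is LPO, a contradiction. By MP some $r_m$ fails, so $a_n<n$ for all $n>m$. ∎

BD-N is known to hold in recursive constructive mathematics [5]. Quoting that fact would conceal a KLST-type argument, which is why Section 3 uses Lemma 3 instead. We make no claim that SSA is redundant among Bauer's axioms.
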